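\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}

\newcommand{\Qcal}{\mathcal{Q}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Extremal multipartites and highly factorable numbers]{Partitions of extremal multipartites\\ and highly factorable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the number of unordered factorizations of $n$, that is, the number of partitions of its vector of exponents. We find $\max_{n\le x}f(n)$ up to a factor $1+o(1)$ and describe all the exponents of the integers at which $f$ sets a record. This proves the conjecture of Canfield, Erd\H{o}s and Pomerance that a proportion $1/(j(j+1))$ of these exponents equal $j$. We also show that the largest relative gaps between consecutive records have size $1/\log n$, up to powers of $\log\log n$.
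\end{abstract}

\maketitle

\section{Introduction}

Which integers below $x$ can be written as a product in the greatest number of ways, and how large is that number? Let $f(n)$ count the factorizations of $n$ into factors larger than $1$, the order being ignored. A factorization of $n=\prod p^{a_p}$ is the same thing as a partition of the vector $(a_p)$. The function $f$ thus gathers the partition functions of multipartite numbers in all dimensions, and we are asking for the vector with the most partitions under the constraint $\sum a_p\log p\le\log x$.

In fixed dimension, the asymptotic theory starts with Hardy and Ramanujan \cite{HR}. It was carried to two dimensions by Auluck \cite{Au}, Nanda \cite{Na} and Wright \cite{Wr}, and to higher ones by Robertson \cite{Ro}. Bureaux \cite{Bu} then treated strongly unbalanced bipartites, including the critical regime $a_2\asymp\sqrt{a_3}$. The extremal vectors are out of reach of these results. Their dimension is unbounded, their components range from $1$ to $(\log x)^{1+o(1)}$, and their shape is not known in advance.

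The extremal problem was raised by Oppenheim \cite{Op} in 1926. His answer was wrong, and Canfield, Erd\H{o}s and Pomerance \cite{CEP} corrected it in 1983. With $M(x)=\max_{n\le x}f(n)$, $t=\log x$ and $\ell=\log t$, they proved that
\begin{equation}\label{eq:CEP}
\log M(x)=t-\frac t\ell\left(\log\ell+\log\log\ell+\frac{\log\log\ell-1}{\log\ell}+O\Big(\frac{(\log\log\ell)^2}{(\log\ell)^2}\Big)\right).
\end{equation}
They called $n$ \emph{highly factorable} if $f(m)<f(n)$ for all $m<n$. For such a large $n$, they showed that the greatest prime factor is $(\log n)^{1+o(1)}$ and has exponent $1$. They conjectured that asymptotically half of the non-zero exponents equal $1$, and more generally that a proportion $1/(j(j+1))$ equal $j$. They also asked for the exponents of the small primes, for the behaviour of the ratios of consecutive highly factorable numbers, and whether the number $N(x)$ of these integers up to $x$ lies between $(\log x)^\alpha$ and $(\log x)^\beta$ with $1<\alpha<\beta$. Consecutive highly factorable numbers were later studied by Kim \cite{Kim}. For the parallel problem on ordered factorizations, see Klazar and Luca \cite{KL} and Del\'eglise, Hernane and Nicolas \cite{DHN}.

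The error in \eqref{eq:CEP} has size $t^{1-o(1)}$. In this article we reduce it to $o(1)$, and we give a formula for every exponent of a highly factorable number. The conjecture on the exponents and the question on small primes are settled as consequences. We also find the order of the largest gaps up to powers of $\log\log n$; what we claim here is the rate, not the bare convergence of the ratios to $1$. It follows that every $\alpha<2$ is admissible above. We do not prove the existence of $\beta$.

As in \cite{Bu}, we attach a probability distribution to the problem, calibrate its parameters and prove a local limit theorem. The distribution comes from an expansion of $f$ in terms of the divisor functions $d_k$, whose leading part was used as a lower bound by Balasubramanian and Srivastav \cite{BS}. To maximize $d_k$ we use Ramanujan's generalized superior highly composite numbers \cite{Ra} and the benefit method of Erd\H{o}s \cite{Er} and Nicolas \cite{Ni}.

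Two further ingredients give the precision we need. First, the small primes have very large exponents, so that multiplying by a smooth rational number costs almost nothing. We show at the end of the paper that such rationals are extremely dense. This replaces the results on primes in short intervals which are needed for highly composite numbers. Second, a correlation inequality for $f$ on greatest common divisors and least common multiples forces some of the gaps to be large.

\section{Notation and main results}

The letter $p$ denotes a prime. For a positive rational $q=\prod p^{v_p(q)}$ we put $\|q\|=\sum|v_p(q)|$, and we say that $q$ is \emph{$Y$-smooth} if $v_p(q)=0$ for $p>Y$. For an integer $n$ we write $a_p=v_p(n)$ and $\Omega(n)=\|n\|$. We denote by $\omega(n)$ the number of its distinct prime factors and by $P^+(n)$ the largest one. Unless $t$ is specified otherwise, $t=\log n$. We always write $\ell=\log t$, and we always assume that $t$ is large. The symbols $O,o,\ll,\asymp,\sim$ have their usual meaning, and $\gamma$ is Euler's constant.

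For $\kappa\ge2$ and $\sigma>0$, with $\log^+=\max(\log,0)$, we define
\begin{gather*}
\Phi(\kappa,\sigma)=\sum_p\sum_{j\ge1}\log^+\frac{\kappa+j-1}{j\,p^\sigma},\\
U_\kappa(t)=\min_{\sigma>0}\{\sigma t+\Phi(\kappa,\sigma)\}-\log\Gamma(\kappa+1),\qquad U(t)=\max_{\kappa\ge2}U_\kappa(t).
\end{gather*}
The sum is finite, and the extrema are shown to exist in Section~\ref{sec:relaxed}. Finally, $\xi(\ell)$ is the positive solution of $\li(e^{\xi})=\ell$, where $\li$ is the logarithmic integral.

\begin{theorem}\label{thm:main}
There are absolute constants $A,c>0$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item As $x\to\infty$, with $t=\log x$,
\[
M(x)\sim e^{-\gamma}\sqrt{\frac{2\pi t}{\ell^3}}\;e^{U(t)}.
\]
Moreover,
\begin{equation}\label{eq:explicit}
\log M(x)=t-\frac{t\,\xi(\ell)}{\ell}+O\Big(\frac{t(\log\ell)^2}{\ell^2}\Big).
\end{equation}
\item To every large highly factorable number $n$ one can attach real numbers $\kappa,\sigma$ such that, for every prime $p$,
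\[
\left\lfloor\frac{\kappa-\ell^A}{p^\sigma-1}\right\rfloor\le a_p\le\left\lfloor\frac{\kappa+\ell^A}{p^\sigma-1}\right\rfloor .
\]
As $n\to\infty$, they satisfy $\kappa\sim t/\ell^2$ and $\kappa^{1/\sigma}\sim t(\log\ell)/\ell$.
\item If $n<n'$ are large consecutive highly factorable numbers, then
\[
\frac{n'}n\le1+\frac{\ell^A}t\qquad\text{and}\qquad\frac{f(n')}{f(n)}\le1+\frac{\ell^A}t.
\]
For every large $x$, some such pair with $x\le n\le x^2$ satisfies
\[
\frac{n'}n\ge1+\frac c{t\ell}.
\]
\end{enumerate}
\end{theorem}

The proof gives $A=141$, which we have not tried to lower. Expanding $\xi(\ell)$ in \eqref{eq:explicit} gives back \eqref{eq:CEP}, together with all the following terms of that series. The first corollary contains the conjecture of \cite{CEP}.

\begin{corollary}
Let $n\to\infty$ through the highly factorable numbers. For every fixed $j\ge1$ and every fixed prime $p$,
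\[
\frac{\#\{p':a_{p'}=j\}}{\omega(n)}\longrightarrow\frac1{j(j+1)},\qquad a_p\sim\frac{\log n}{(p-1)(\log\log n)^2}.
\]
Furthermore,
\[
P^+(n)\sim\frac{\log n\,\log\log\log n}{\log\log n},\qquad\omega(n)\sim\frac{\log n\,\log\log\log n}{(\log\log n)^2}.
\]
\end{corollary}

\begin{proof}
In part (ii), put $P=\kappa^{1/\sigma}$ and note that $\sigma\to1$. The inequality $a_p\ge j$ holds if $p^\sigma\le1+(\kappa-\ell^A)/j$, and it fails if $p^\sigma>1+(\kappa+\ell^A)/j$. For fixed $j$, both thresholds for $p$ are equivalent to $P/j$. Hence $P^+(n)\sim P$, and the number of primes with $a_p\ge j$ is equivalent to $P/(j\log P)$. For fixed $p$, part (ii) gives $a_p\sim\kappa/(p-1)$.
\end{proof}

Applying part (iii) between $\sqrt x$ and $x$ gives the second corollary.

\begin{corollary}
We have $N(x)\gg(\log x)^2/(\log\log x)^A$.
\end{corollary}

\section{The probabilistic model}

Let $d_k(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^k$, so that
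\[
d_k(n)=\prod_p\prod_{j=1}^{a_p}\frac{k+j-1}{j}.
\]
This formula makes sense for real $k$. For $s>1$, and with $f(1)=1$,
\[
\sum_{n\ge1}\frac{f(n)}{n^s}=\prod_{m\ge2}\frac1{1-m^{-s}}=e^{\zeta(s)}H(s),\qquad H(s):=\exp\Big\{-1+\sum_{r\ge2}\frac{\zeta(rs)-1}r\Big\}.
\]
The Dirichlet series $H(s)=\sum h(m)m^{-s}$ has non-negative coefficients and converges for $s>\frac12$. We have $h(1)=e^{-1}$, and Euler's identity $\sum_{r\ge2}(\zeta(r)-1)/r=1-\gamma$ gives $H(1)=e^{-\gamma}$. Expanding $e^{\zeta(s)}$, we obtain
\begin{equation}\label{eq:mixture}
f(n)=\sum_{k\ge0}T_n(k),\qquad T_n(k):=\frac1{k!}\sum_{m\mid n}h(m)\,d_k(n/m).
\end{equation}
Our model is the probability distribution $T_n(\cdot)/f(n)$. For $k\ge2$ we have $T_n(k)=e^{G_n(k)}R_n(k)$, where
\begin{equation}\label{eq:R}
G_n(k)=\log\frac{d_k(n)}{\Gamma(k+1)},\qquad R_n(k)=\sum_{m\ge1}h(m)\prod_p\prod_{i=0}^{v_p(m)-1}\frac{(a_p-i)^+}{k-1+(a_p-i)^+}.
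\end{equation}
These expressions define $T_n(k)$ for all real $k\ge2$. Since
\[
-G_n''(k)=\sum_p\sum_{j=0}^{a_p-1}\frac1{(k+j)^2}+\sum_{j\ge1}\frac1{(k+j)^2},
\]
the function $G_n$ is strictly concave. It tends to $-\infty$, so it attains its maximum $G_n^*$ on $[2,\infty)$ at a unique point $\kappa_n$. Put $B_n=-G_n''(\kappa_n)$. The last display shows that $B_n\gg1/\kappa_n$ and that, on $[\kappa_n/2,2\kappa_n]$,
\begin{equation}\label{eq:derivatives}
-G_n''\asymp B_n,\qquad G_n'''\ll B_n/\kappa_n,\qquad G_n^{(4)}\ll B_n/\kappa_n^2.
\end{equation}

The factor $R_n$ accounts for repeated parts. We say that $n$ is \emph{$k$-admissible} if $a_p\le(k-1)/(p^{2/3}-1)$ for all $p$. Under this condition, $L_n:=\log R_n$ varies slowly.

\begin{lemma}\label{lem:R}
Let $k\ge2$, let $n,n'$ be $k$-admissible, and put $n_-=\gcd(n,n')$, $n_+=\lcm(n,n')$. At the point $k$,
\begin{gather*}
L_n\ll1,\qquad L_n'\ll k^{-1},\qquad L_n''\ll k^{-2},\\
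L_{n'}-L_n\ll\|n'/n\|\,k^{-1},\qquad L_{n'}'-L_n'\ll\|n'/n\|\,k^{-2},\\
L_{n_-}+L_{n_+}-L_n-L_{n'}\ll\Omega(n/n_-)\,\Omega(n'/n_-)\,k^{-2}.
\end{gather*}
\end{lemma}

\begin{proof}
Regard the series $R$ in \eqref{eq:R} as a function of $k$ and of real variables $a_p$ in the box $0\le a_p\le(k-1)/(p^{2/3}-1)$. Each factor $y=(a_p-i)^+/(k-1+(a_p-i)^+)$ is at most $p^{-2/3}$, so $e^{-1}\le R\le H(2/3)$. It is continuous and piecewise smooth in $a_p$. Writing $\partial_p=\partial/\partial a_p$, we have
\[
\partial_ky\ll y/k,\qquad\partial_k^2y\ll y/k^2,\qquad\partial_py\ll1/k,\qquad\partial_k\partial_py\ll1/k^2.
\]
Fix primes $p_1\ne p_2$. Put $y_{p_1}=y_{p_2}=2^{-2/3}$, and $y_p=p^{-2/3}$ for the other primes. Let $\partial$ be one of the operators $\partial_k$, $\partial_{p_1}$, $\partial_k^2$, $\partial_k\partial_{p_1}$, $\partial_{p_1}\partial_{p_2}$, and let $b$ be its order. By Leibniz's rule and the bound $\Omega(m)^2\ll2^{\Omega(m)/15}$,
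\[
k^b\,\partial R\ll\sum_mh(m)\,\Omega(m)^2\prod_py_p^{v_p(m)}\ll\sum_mh(m)\prod_py_p^{9v_p(m)/10}.
\]
By the definition of $h$, the last sum equals
\[
\exp\Big\{-1+\sum_{r\ge2}\frac1r\Big(\prod_p\big(1-y_p^{9r/10}\big)^{-1}-1\Big)\Big\}.
\]
This is $O(1)$, because the product is at most $\zeta(3r/5)(1-2^{-3r/5})^{-2}$. It follows that $\partial\log R\ll k^{-b}$. The bounds on differences are obtained by integrating inside the box. For the last one, note that $n/n_-$ and $n'/n_-$ are coprime, so that only derivatives in two distinct variables occur.
\end{proof}

\section{Approximation of the maximum}\label{sec:relaxed}

We first compare $\log M(e^t)$ with $U(t)$, allowing an error $O(\ell)$. Given $\kappa\ge2$ and $\sigma>0$, put
\[
c_{p,j}=\log\frac{\kappa+j-1}{j\,p^\sigma},\qquad z_p=\frac{\kappa-1}{p^\sigma-1},\qquad P=\kappa^{1/\sigma}.
\]
The number $c_{p,j}$ has the sign of $z_p-j$, and $z_p\ge1$ if and only if $p\le P$. A pair $(p,j)$ with $j\ge1$ is \emph{misplaced} for $n$ if $z_p<j\le a_p$ or $a_p<j<z_p$. Since $\log d_\kappa(n)-\sigma\log n=\sum_p\sum_{j\le a_p}c_{p,j}$, we have
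\begin{equation}\label{eq:benefit}
\sigma\log n+\Phi(\kappa,\sigma)-\log d_\kappa(n)=\sum_{(p,j)\text{ misplaced}}|c_{p,j}|\ \ge0.
\end{equation}
In particular, $G_n(\kappa)\le U_\kappa(t)$ whenever $n\le e^t$.

The contribution of $p$ to $\Phi(\kappa,\sigma)$ is $\max_a\log(d_\kappa(p^a)p^{-a\sigma})$. It is at most $-\kappa\log(1-p^{-\sigma})$, and it vanishes for $p>P$. For fixed $s$, we deduce that
\begin{equation}\label{eq:Phi}
\Phi(\kappa,s)\ll_s\kappa^{1/s}\quad(0<s<1),\qquad\Phi(\kappa,s)\le\kappa\log\zeta(s)\quad(s>1).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $t$ be large and $\kappa\ge2$. The minimum defining $U_\kappa(t)$ is attained at some $\sigma=\sigma(\kappa,t)$, for which $2\le P\le2t$. There is an integer $n_0$ without misplaced pairs such that $P^+(n_0)\le P$, $t-\log P\le\log n_0\le t$ and
\[
G_{n_0}(\kappa)=U_\kappa(t)-\sigma(t-\log n_0)\ge U_\kappa(t)-\log\kappa.
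\]
\end{lemma}

\begin{proof}
The function $\sigma\mapsto\sigma t+\Phi(\kappa,\sigma)$ is convex and piecewise affine, and it tends to infinity at both ends of $(0,\infty)$. At a minimum, its one-sided derivatives give
\[
\sum_{c_{p,j}>0}\log p\le t\le\sum_{c_{p,j}\ge0}\log p.
\]
The second inequality shows that $P\ge2$. The first gives $\sum_{p<P}\log p\le t$, whence $P\le2t$ by the prime number theorem. Start from the integer $\prod_{c_{p,j}>0}p$. Multiply it in turn by the primes $p\le P$ for which some $c_{p,j}$ vanishes, as long as the product stays at most $e^t$. The resulting integer $n_0$ has the required properties, by \eqref{eq:benefit}.
\end{proof}

Let $n$ be the largest primorial below $e^t$ and let $\kappa=t/\ell^2$. Then $\omega(n)\sim t/\ell$ and $d_\kappa(n)=\kappa^{\omega(n)}$, so $G_n(\kappa)\sim t$. On the other hand, the choice $P=2$ gives $U_\kappa(t)\le t\log\kappa/\log2-\log\Gamma(\kappa+1)$, which is negative for $\kappa\ge2t$. As $U_\kappa(t)$ is upper semicontinuous in $\kappa$, the maximum defining $U(t)$ is attained, at some $\kappa\le2t$. We obtain
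\begin{equation}\label{eq:U}
U(t)\ge(1-o(1))t,\qquad0\le U(t')-U(t)\le2\ell\,(t'-t)\quad(t\le t'\le2t).
\end{equation}
For the last inequality, take an optimal $\kappa\le4t$ for $t'$ and bound $U_\kappa(t')$ by using the value $\sigma(\kappa,t)\le\log\kappa/\log2\le2\ell$.

\begin{lemma}\label{lem:truncation}
Let $n$ be large and $1\le X\le n$. For every infinite set $S$ of non-negative integers,
\[
\sum_{k\in S}T_n(k)\ll tX\max_{k\in S,\,k\ge2}e^{G_n(k)}+tX^{-1/15}e^{U(t)}.
\]
\end{lemma}

\begin{proof}
We use the inequality $\sum_{m\le y}h(m)\le H(s)y^s$. The terms $k\le1$ contribute $O(n^{3/5})$. For $k>2t$ we have $T_n(k)\le H(1)\,n\,k^{t/\log2}/k!$, and these terms contribute $O(1)$. Both amounts are acceptable by \eqref{eq:U}.

Let $2\le k\le2t$. The divisors $m\le X$ contribute $O(Xe^{G_n(k)})$ to $T_n(k)$, since $d_k(n/m)\le d_k(n)$. For the others, we claim that
\[
d_k(n/m)/k!\le m^{-2/3}e^{U(t)}.
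\]
If $\sigma(k,t)\ge\frac23$, this follows from \eqref{eq:benefit}. Otherwise $k\le(2t)^{2/3}$ by Lemma~\ref{lem:dual}. Then \eqref{eq:benefit} and \eqref{eq:Phi} give $d_k(n/m)\le(n/m)^{3/4}\exp O(t^{8/9})$, and the claim follows from \eqref{eq:U}. Finally, $\sum_{m>X}h(m)m^{-2/3}\le H(3/5)X^{-1/15}$.
\end{proof}

\begin{lemma}\label{lem:champion}
If $n$ is a large highly factorable number, then $P^+(n)\le2t$ and $G_n^*\ge U(t)-O(\ell)$.
\end{lemma}

\begin{proof}
Since $f(n)$ depends only on the multiset of exponents, every prime up to $P^+(n)$ divides $n$. This gives the first bound. Now take $\kappa\le2t$ with $U_\kappa(t)=U(t)$, and let $n_0\le n$ be given by Lemma~\ref{lem:dual}. Then
\[
f(n)\ge f(n_0)\ge T_{n_0}(\lceil\kappa\rceil)\ge\frac{e^{G_{n_0}(\kappa)}}{e(\kappa+1)}\gg t^{-2}e^{U(t)}.
\]
We conclude by comparing this with Lemma~\ref{lem:truncation} for $X=t^{60}$.
\end{proof}

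\section{Calibration of the parameters}

We work in a class of integers which contains the highly factorable numbers and their small perturbations.

\begin{definition}
An integer $n$ is \emph{near-extremal} if $P^+(n)\le3t$ and $G_n^*\ge U(t)-t^{1/10}$.
\end{definition}

Put $\bar\sigma(t)=1-\xi(\ell)/\ell$. We have $\xi(\ell)\sim\log\ell$ and $\xi'(\ell)\sim1/\ell$, so that
\begin{equation}\label{eq:slow}
\bar\sigma'(t)\ll\frac{\log\ell}{t\,\ell^2}.
\end{equation}

\begin{proposition}\label{prop:calibration}
Let $n\to\infty$ through the near-extremal integers. Put $\kappa=\kappa_n$, $\sigma=\sigma(\kappa,t)$ and $\eta=t^{-1/10}$. There are numbers $\varepsilon_p\ge0$ with $\sum\varepsilon_p\ll t^{1/5}$ such that
\begin{equation}\label{eq:sandwich}
\lfloor(1-\eta)z_p\rfloor-\varepsilon_p\le a_p\le\lfloor(1+\eta)z_p\rfloor+\varepsilon_p.
\end{equation}
The integer $n$ is $k$-admissible for all $k\ge0.8\,\kappa$. Moreover,
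\[
\kappa\sim\frac t{\ell^2},\qquad P\sim\frac{t\log\ell}\ell,\qquad\sigma=\bar\sigma(t)+O\Big(\frac{(\log\ell)^2}{\ell^2}\Big),\qquad B_n\kappa^2\sim\Omega(n)\sim\frac t\ell.
\]
\end{proposition}

\begin{proof}
We have $\log d_\kappa(n)\ge G_n^*\ge(1-o(1))t$. By \eqref{eq:benefit} and \eqref{eq:Phi}, we also have $\log d_\kappa(n)\le st+O_s(\kappa^{1/s})$ for each fixed $s<1$. Hence $\kappa\ge t^{1-o(1)}$. In particular $G_n'(\kappa)=0$, that is,
\begin{equation}\label{eq:saddle}
\sum_p\sum_{j=0}^{a_p-1}\frac1{\kappa+j}=\log\kappa+O(1/\kappa).
\end{equation}
The left-hand side is at most $\Omega(n)/\kappa\le2t/\kappa$, so $\kappa\ll t/\ell$. The bound $P\le2t$ gives $\sigma\ge1-o(1)$. The minimality of $\sigma$ gives $\sigma t\le st+\kappa\log\zeta(s)$ for each $s>1$. Therefore $\sigma\to1$ and $\log P\sim\log\kappa\sim\ell$.

The sum in \eqref{eq:benefit} equals $U_\kappa(t)-G_n^*$, which is at most $t^{1/10}$. Since
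\[
c_{p,j}=\log\big(1+(z_p/j-1)(1-p^{-\sigma})\big),
\]
every pair with $|j-z_p|\ge\eta z_p$ has $|c_{p,j}|\gg\eta$. Thus only $O(t^{1/5})$ such pairs are misplaced. If $\varepsilon_p$ counts those involving $p$, we get \eqref{eq:sandwich}.

As $(p^s-1)/s$ increases with $s$, we have $(1+\eta)z_p\le0.7\,\kappa/(p^{2/3}-1)$. For $p\le3t$ we also have $\varepsilon_p=o(\kappa p^{-2/3})$. This proves admissibility.

By \eqref{eq:sandwich}, $\sum a_p^2\ll\kappa^2$. Hence \eqref{eq:saddle} and the formula for $G_n''$ yield
\begin{equation}\label{eq:Omega}
\Omega(n)=\kappa\log\kappa+O(\kappa),\qquad B_n\kappa^2=\Omega(n)+O(\kappa).
\end{equation}
For $p>2P$ we have $z_p\le2^{-\sigma}$, so the integer parts in \eqref{eq:sandwich} vanish. Summing \eqref{eq:sandwich} over $p\le3t$, with weights $1$ and $\log p$, we find
\begin{align*}
\log\kappa&=(1+O(\eta))\sum_{p\le P}p^{-\sigma}+O\Big(1+\frac P{\kappa\ell}\Big),\\
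t&=(1+O(\eta))\,\kappa\sum_{p\le P}p^{-\sigma}\log p+O(\kappa+P).
\end{align*}
Put $\theta=(1-\sigma)\log P$, so that $P=\kappa e^\theta$ and $\theta=o(\ell)$. If $\theta$ were bounded above along a subsequence, the first line would give $\log\kappa\ll\log\ell$, which is false. So $\theta\to\infty$. Partial summation with $\pi(y)=\li(y)+O(y/\log^2y)$ and the substitution $v=(1-\sigma)\log y$ give
\[
\sum_{p\le P}p^{-\sigma}=\li(e^\theta)+O\Big(\log\ell+\frac{e^\theta}\ell\Big),\qquad\sum_{p\le P}p^{-\sigma}\log p\sim\frac{e^\theta}{1-\sigma}.
\]
Consequently $e^\theta/\theta\sim\ell$ and $t\sim P\ell/\theta$. It follows that $\theta\sim\log\ell$, that $P\sim t(\log\ell)/\ell$ and that $\kappa=Pe^{-\theta}\sim t/\ell^2$.

In particular, $\log\kappa$ and $\log P$ are both $\ell+O(\log\ell)$. Hence $\li(e^\theta)=\ell+O(\log\ell)$, and so $\theta=\xi(\ell)+O((\log\ell)/\ell)$. Dividing by $\log P$ gives the estimate for $\sigma$. The last assertion follows from \eqref{eq:Omega}.
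\end{proof}

\section{The local limit theorem and its consequences}

\subsection{The Gaussian estimate}

The gaps we are looking for have relative size about $1/t$, so we need an error term of that quality.

\begin{proposition}\label{prop:llt}
Let $n$ be a large near-extremal integer. The terms with $|k-\kappa_n|>t^{3/5}$ contribute $O(t^{-10}f(n))$ to \eqref{eq:mixture}, and
\begin{equation}\label{eq:llt}
\frac{T_n(\kappa_n)}{f(n)}=\sqrt{\frac{B_n}{2\pi}}\,\Big(1+O\Big(\frac1{\kappa_n}\Big)\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:equivalent}
f(n)\sim e^{-\gamma}\sqrt{2\pi t/\ell^3}\;e^{G_n^*}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_n$ and $B=B_n\sim\ell^3/t$. By \eqref{eq:derivatives} and concavity, $G_n(k)\le G_n^*-t^{1/5}$ for $|k-\kappa|>t^{3/5}$. Lemma~\ref{lem:truncation} with $X=\exp(t^{1/8})$ shows that these terms contribute $O(t^{-10}e^{G_n^*})$.

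For $|u|\le t^{3/5}$ we have $B|u|^3/\kappa=o(1)$. Taylor's formula, \eqref{eq:derivatives} and Lemma~\ref{lem:R} therefore give
\[
T_n(\kappa+u)=T_n(\kappa)\,e^{-Bu^2/2}\Big(1+\alpha u+\beta u^3+O\Big(\frac{u^2+Bu^4+B^2u^6}{\kappa^2}\Big)\Big),
\]
where $\alpha\ll1/\kappa$ and $\beta\ll B/\kappa$ do not depend on $u$. For $0\le i\le6$, Poisson summation shows that the sum of $u^ie^{-Bu^2/2}$ over $u\in\mathbb Z-\kappa$, $|u|\le t^{3/5}$, differs from the integral over $\mathbb R$ by $O(t^{-10})$. The odd terms are thus negligible, and the remainder has relative size $O(1/(B\kappa^2))=O(1/\kappa)$. Since $T_n(\kappa)\asymp e^{G_n^*}$, the first two assertions follow.

For fixed $p$ we have $a_p/(\kappa+a_p)\to1/p$ by \eqref{eq:sandwich}. So the term of index $m$ in $R_n(\kappa)$ tends to $h(m)/m$, and it is at most $h(m)m^{-2/3}$. By dominated convergence, $R_n(\kappa)\to H(1)=e^{-\gamma}$, which gives \eqref{eq:equivalent}.
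\end{proof}

Near a highly factorable number, $f$ behaves like a multiplicative function.

\begin{proposition}\label{prop:ratio}
Let $n$ be a large highly factorable number and $\kappa=\kappa_n$. Let $n'$ be an integer with $P^+(n')\le5t/2$ and $r:=\|n'/n\|\le t^{1/20}$. Then
\[
\log\frac{f(n')}{f(n)}=\log\frac{d_\kappa(n')}{d_\kappa(n)}+O\Big(\frac{r^2}\kappa\Big).
\]
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Both $\log(n'/n)$ and $G_{n'}(\kappa)-G_n(\kappa)$ are $O(r\ell)$. By Lemma~\ref{lem:champion} and \eqref{eq:U}, the integer $n'$ is near-extremal, and so $\kappa_{n'}\sim\kappa$. On $[\kappa/2,2\kappa]$ we have
\[
G_{n'}'=G_n'+O(r/\kappa),\qquad G_{n'}''=G_n''+O(r/\kappa^2).
\]
Since $G_n'(\kappa)=0$ and $B_n\gg1/\kappa$, it follows from \eqref{eq:derivatives} that
\[
\kappa_{n'}=\kappa+O(r),\qquad G_{n'}^*=G_{n'}(\kappa)+O(r^2/\kappa),\qquad B_{n'}=B_n(1+O(r/\kappa)).
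\]
Lemma~\ref{lem:R} gives $L_{n'}(\kappa_{n'})=L_n(\kappa)+O(r/\kappa)$. It remains to apply \eqref{eq:llt} to $n$ and $n'$.
\end{proof}

\subsection{The asymptotic formula}

Put
\[
Y=\ell^{20},\qquad\delta=Y^7/t,
\]
and let $\Qcal$ be the finite set of $Y$-smooth positive rationals $q$ with $\|q\|\le Y$. Apply Proposition~\ref{prop:cover} of the next section with $m=\lceil3\ell\rceil$. It provides, for every real $u$, a rational $q_u$ such that
\begin{equation}\label{eq:qu}
q_u\in2^{\lfloor u/\log2\rfloor}\Qcal,\qquad u-t^{-2}\le\log q_u\le u.
\end{equation}

Let $n$ be near-extremal, with $\log n\sim t$. By Proposition~\ref{prop:calibration}, $a_p\ge t/Y^2$ for all $p\le Y$. For every $k\ge2$, the function $a\mapsto\log(1+(k-1)/a)$ has derivative at most $1/a$ in absolute value. So if $q$ is $Y$-smooth and $\|q\|\le Y^2$, then $nq$ is an integer and
\begin{equation}\label{eq:linear}
\log\frac{d_k(nq)}{d_k(n)}=\sum_{p\le Y}v_p(q)\log\Big(1+\frac{k-1}{a_p}\Big)+O(\delta).
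\end{equation}

Note also that $f(2n)>f(n)$ for $n\ge2$, because appending a factor $2$ is an injection which misses the trivial factorization. Hence the last highly factorable number up to a large $x$ exceeds $x/2$.

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:main}(i)]
Let $t=\log x$. The last highly factorable number $n\le x$ is near-extremal and satisfies $G_n^*\le U(t)$. The upper bound thus follows from \eqref{eq:equivalent}.

For the lower bound, choose $\kappa\le2t$ with $U_\kappa(t)=U(t)$, and take $\sigma\le2\ell$ and $n_0$ from Lemma~\ref{lem:dual}. The integer $n_0$ is near-extremal. It has no misplaced pair, so its exponents satisfy $|a_p-z_p|\le1$. Hence $\log(1+(\kappa-1)/a_p)=\sigma\log p+O(Y^2/t)$ for $p\le Y$. Put $n=n_0q_u$ with $u=t-\log n_0\le2\ell$. Then $n\le x$, and \eqref{eq:linear} gives
\[
G_n^*\ge G_n(\kappa)=G_{n_0}(\kappa)+\sigma\log q_u+O(\delta)=U(t)+O(\delta).
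\]
So $n$ is near-extremal too, and \eqref{eq:equivalent} gives the lower bound.
\end{proof}

\subsection{The exponents and the upper bound for the gaps}

Let $n$ be a large highly factorable number and $\kappa=\kappa_n$. Define $\tau$ by $a_2=(\kappa-1)/(2^\tau-1)$. By \eqref{eq:sandwich} we have $\tau=\sigma(\kappa,t)+O(t^{-1/10})$, whence
\begin{equation}\label{eq:tau}
\kappa^{1/\tau}\sim\frac{t\log\ell}\ell,\qquad\tau=\bar\sigma(t)+O\Big(\frac{(\log\ell)^2}{\ell^2}\Big).
\end{equation}
On the group of $Y$-smooth positive rationals, consider the homomorphism
\[
\nu(q)=\sum_{p\le Y}v_p(q)\Big(\log\Big(1+\frac{\kappa-1}{a_p}\Big)-\tau\log p\Big).
\]
By the choice of $\tau$, we have $\nu(2)=0$.

\begin{lemma}\label{lem:nu}
We have $\nu(q)\ll\delta$ for all $q\in\Qcal$.
\end{lemma}

\begin{proof}
Let $\mu=\nu(q)$ be the maximum of $\nu$ on $\Qcal$. Since $\Qcal$ is closed under inversion, $|\nu|\le\mu$ on $\Qcal$. Put $q'=q^2q_u$ with $u=-2\log q\ll Y\log Y$. By \eqref{eq:qu},
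\[
\|q'\|\le Y^2,\qquad-t^{-2}\le\log q'\le0,\qquad\nu(q')\ge2\mu-\mu=\mu.
\]
As $nq'\le n$, we have $f(nq')\le f(n)$. Proposition~\ref{prop:ratio} and \eqref{eq:linear} then give $0\ge\tau\log q'+\nu(q')-O(\delta)\ge\mu-O(\delta)$.
\end{proof}

Combining this lemma with \eqref{eq:qu}, \eqref{eq:linear} and Proposition~\ref{prop:ratio}, we obtain, uniformly for $|u|\le2\ell$,
\begin{equation}\label{eq:shift}
\log\frac{d_\kappa(nq_u)}{d_\kappa(n)}=\tau u+O(\delta),\qquad\log\frac{f(nq_u)}{f(n)}=\tau u+O(\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We claim that, for all $p\le5t/2$,
\[
\log\Big(1+\frac{\kappa-1}{a_p+1}\Big)\le\tau\log p+O(\delta),\qquad\log\Big(1+\frac{\kappa-1}{a_p}\Big)\ge\tau\log p-O(\delta),
\]
the second inequality being void if $a_p=0$. For $p\le Y$, this follows from Lemma~\ref{lem:nu}, since $p\in\Qcal$. For $p>Y$, consider the integers $np\,q_{-\log p}$ and, if $a_p\ge1$, $(n/p)\,q_{\log p}$. They do not exceed $n$, so they have at most $f(n)$ factorizations. The claim follows from Proposition~\ref{prop:ratio}, the multiplicativity of $d_\kappa$ and \eqref{eq:shift}.

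Since $p^\tau-1\asymp p^\tau$, the claim can be rewritten as
\[
(a_p+1)(p^\tau-1)\ge\kappa-O(\delta\kappa),\qquad a_p(p^\tau-1)\le\kappa+O(\delta\kappa).
\]
Now $\delta\kappa\sim\ell^{138}$, so the required bounds hold for $p\le5t/2$, with $\sigma=\tau$ and $A=141$. For larger $p$, both integer parts vanish by \eqref{eq:tau}, and so does $a_p$. The estimates for the parameters come from Proposition~\ref{prop:calibration} and \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(iii)]
Take $u=C\delta$ in \eqref{eq:shift}, with $C$ a large constant. Then $f(nq_u)>f(n)$, so $n'\le nq_u\le ne^{C\delta}$. Next apply \eqref{eq:shift} at $n'$ with $u=-t^{-2}$. It gives an integer smaller than $n'$ with $f(n')e^{O(\delta)}$ factorizations. Every integer smaller than $n'$ has at most $f(n)$ factorizations, so $f(n')\le f(n)e^{O(\delta)}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:explicit}]
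Let $V(t)=\log M(e^t)$ and $E=(\log\ell)^2/\ell^2$. Apply \eqref{eq:shift} with $u=\pm1$ to the last highly factorable number up to $e^t$. By \eqref{eq:tau} and \eqref{eq:slow}, we get $V(t\pm1)\ge V(t)\pm\bar\sigma(t)-O(E)$. Use the upper sign at $t$ and the lower sign at $t+1$. With \eqref{eq:slow}, this gives
\[
V(t+1)-V(t)=\bar\sigma(t)+O(E)=(t+1)\bar\sigma(t+1)-t\bar\sigma(t)+O(E).
\]
By summation, $V(t)=t\bar\sigma(t)+O(tE)$.
\end{proof}

\subsection{A correlation inequality}

The lower bound for the gaps comes from an effect which is smaller than the error in Proposition~\ref{prop:ratio}. We detect it as a covariance.

\begin{proposition}\label{prop:correlation}
There is a constant $c_0>0$ with the following property. Let $n<n'<2n$ be large highly factorable numbers. Put $n_-=\gcd(n,n')$, $n_+=\lcm(n,n')$ and $u=\log(n/n_-)$. Then $\log2\le u=o(t)$ and
\[
\log\frac{f(n_-)f(n_+)}{f(n)f(n')}\ge\frac{c_0u^2}{t\ell}.
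\]
\end{proposition}

\begin{proof}
Since $n$ does not divide $n'$, we have $u\ge\log2$. Write $\kappa=\kappa_n$, $B=B_n$, $r=\Omega(n/n_-)$ and $r'=\Omega(n'/n_-)$. All the primes involved are $O(t)$, so $r,r'\gg u/\ell$.

We have $\kappa_{n'}\sim\kappa$, and by \eqref{eq:tau} the values of $\tau$ attached to $n$ and $n'$ differ by $o(1/\ell)$. By Theorem~\ref{thm:main}(ii), the exponents of $p$ in $n$ and $n'$ differ by $o(a_p)+O(1)$, uniformly for $p\le2t(\log\ell)/\ell$, and they vanish for larger $p$. Since $\Omega(n)\sim B\kappa^2\sim t/\ell$, we obtain
\begin{equation}\label{eq:close}
r+r'=o(t/\ell)=o(B\kappa^2),\qquad u=o(t).
\end{equation}

The four integers $n,n',n_-,n_+$ are $k$-admissible for $k\in I:=[0.9\,\kappa,1.1\,\kappa]$. On $I$, define $\varphi_1=\log(T_n/T_{n_-})$ and $\varphi_2=\log(T_{n'}/T_{n_-})$. The derivative of $G_n-G_{n_-}$ is a sum of $r$ terms $1/(k+j)$ with $0\le j\ll\kappa$, and similarly for $n'$. Also $G_{n_-}+G_{n_+}=G_n+G_{n'}$. Hence, by Lemma~\ref{lem:R},
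\[
\varphi_1'\gg r/\kappa,\qquad\varphi_2'\gg r'/\kappa,\qquad T_{n_+}=T_{n_-}\exp\{\varphi_1+\varphi_2+O(rr'/\kappa^2)\}.
\]
For $(y_1,y_2)\in[0,1]^2$, put
\[
Z(y_1,y_2)=\sum_{k\in I\cap\mathbb Z}T_{n_-}(k)\,e^{y_1\varphi_1(k)+y_2\varphi_2(k)}.
\]
Then $f(n_-)\ge Z(0,0)$ and $f(n_+)\ge Z(1,1)e^{-O(rr'/\kappa^2)}$. By Proposition~\ref{prop:llt}, the numbers $f(n)$ and $f(n')$ agree with $Z(1,0)$ and $Z(0,1)$ up to factors $1+O(t^{-10})$. Therefore
\begin{equation}\label{eq:double}
\log\frac{f(n_-)f(n_+)}{f(n)f(n')}\ge\int_0^1\!\!\int_0^1\frac{\partial^2\log Z}{\partial y_1\partial y_2}\,dy_1\,dy_2-O\Big(\frac{rr'}{\kappa^2}\Big).
\end{equation}
Let $K,K'$ be independent random integers whose laws are proportional to the summands of $Z(y_1,y_2)$. The integrand equals
\[
\Cov(\varphi_1(K),\varphi_2(K))=\tfrac12\,\mathbb E\big[(\varphi_1(K)-\varphi_1(K'))(\varphi_2(K)-\varphi_2(K'))\big]\gg\frac{rr'}{\kappa^2}\Var K.
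\]

It remains to bound the variance from below. Up to bounded factors, the summands of $Z$ are $e^{\Psi(k)}$, where
\[
\Psi=G_n+(y_1-1)(G_n-G_{n_-})+y_2(G_{n'}-G_{n_-}).
\]
By \eqref{eq:close}, we have $\Psi'=G_n'+o(B\kappa)$ and $\Psi''=G_n''+o(B)$ on $I$. Thus $-\Psi''\asymp B$ on $I$, and $\Psi$ attains its maximum at a point $(1+o(1))\kappa$. The integers within distance $B^{-1/2}$ of this point lie in $I$, and their weights are comparable to the largest one. Every atom of $K$ therefore has mass $O(\sqrt B)$. Since $B\to0$, Chebyshev's inequality gives $\Var K\gg1/B$.

Using $B\to0$ again, we see that the right-hand side of \eqref{eq:double} is $\gg rr'/(B\kappa^2)\gg u^2/(t\ell)$.
\end{proof}

\subsection{End of the proof of the main theorem}

Only the lower bound in part (iii) is left. If all the gaps were too small, Proposition~\ref{prop:correlation} would make $V(t)=\log M(e^t)$ more convex than \eqref{eq:explicit} allows. To turn this into a proof, we touch the graph of $V$ from above by a parabola.

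Let $t_0=\log x$, $\lambda=c_0/(12\,t_0\log t_0)$ and
\[
W(t)=\bar\sigma(t_0)\,t+\lambda\big(t-\tfrac32t_0\big)^2.
\]
On $[t_0-1,2t_0]$ we have $\frac12\le W'\le2$. By \eqref{eq:explicit} and \eqref{eq:slow}, we also have $V(t)=\bar\sigma(t_0)t+o(\lambda t_0^2)$ on this interval.

Choose an integer $n\in[x,x^2]$ which maximizes $\log f(n)-W(\log n)$, and let $t=\log n$. Testing the last highly factorable number up to $x^{3/2}$ shows that the maximum is at least $-o(\lambda t_0^2)$. It is also at most $V(t)-W(t)=o(\lambda t_0^2)-\lambda(t-\frac32t_0)^2$. Hence $t\sim\frac32t_0$.

The integer $n$ is highly factorable. Otherwise the last highly factorable number below $n$, which exceeds $n/2$, would give a larger value, because $W$ is increasing. Let $n'$ be the next highly factorable number and put $g=\log(n'/n)$, so that $g=o(1)$.

In the notation of Proposition~\ref{prop:correlation}, we have $\log n_-=t-u$ and $\log n_+=t+u+g$. Both lie in $[t_0,2t_0]$, since $u=o(t)$. That proposition, the inequality $f(n')>f(n)$ and the choice of $n$ now give
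\[
4\lambda u^2\le\frac{c_0u^2}{t\ell}\le\log\frac{f(n_-)f(n_+)}{f(n)^2}\le W(t-u)+W(t+u+g)-2W(t)\le2\lambda u^2+2g.
\]
Thus $g\ge\lambda(\log2)^2\gg1/(t\ell)$, which completes the proof of Theorem~\ref{thm:main}. \qed

\section{A density result for smooth rationals}

This section is independent of the previous ones and proves the statement used in \eqref{eq:qu}. We start from a solution of the Prouhet--Tarry--Escott problem, obtained by the classical pigeonhole argument (see \cite{WrT}). Finite differences of the logarithm were used by Berend and Harmse \cite{BH} to find close divisors of factorials, and Prouhet--Tarry--Escott solutions were used in \cite{CMN} to find consecutive smooth integers. Here we need a smooth rational at every dyadic distance from $1$, which calls for lower bounds as well as upper bounds. They will come from Markov's inequality \cite[Chapter 5]{BE}: on an interval of length $w$, a real polynomial $F$ of degree at most $J$ satisfies $\max|F'|\le2J^2w^{-1}\max|F|$.

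\begin{proposition}\label{prop:cover}
Let $m$ be a sufficiently large integer. For every $u\in[0,1]$, there is an $m^{19}$-smooth positive rational $q$ such that $\|q\|\le m^{19}$ and $u-2^{-m}\le\log q\le u$.
\end{proposition}

\begin{proof}
Put $J=m^3$ and $D=2J^5$. Consider the rationals $\rho_s$ of Lemma~\ref{lem:scale} below, for $s=1,\frac12,\dots,2^{-m}$. In this order, subtract each $\log\rho_s$ from $u$ as many times as possible while keeping the remainder non-negative. The first rational is used at most $6D$ times, and each of the others at most $12$ times. The final remainder is less than $2^{-m}$.

Let $q$ be the product of the rationals used. Its prime factors are at most $4JD=8m^{18}$, and $\|q\|\ll(D+m)J\log(4JD)\ll m^{18}\log m$.
\end{proof}

\begin{lemma}[One rational at each scale]\label{lem:scale}
Let $m$ be large, $J=m^3$ and $D=2J^5$. For every $s\in[2^{-m},1]$, there is a rational $\rho_s$ with
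\[
\frac s{6D}\le\log\rho_s\le\frac sD
\]
which is a quotient of two products of at most $J$ positive integers not exceeding $4JD$.
\end{lemma}

\begin{proof}
To each subset $S$ of $\{0,\dots,J-1\}$, attach the vector $(\sum_{j\in S}j^i)_{0\le i<m}$. There are at most $(J^m+1)^m<2^J$ such vectors, so two distinct subsets share one. This gives numbers $b_0,\dots,b_{J-1}\in\{-1,0,1\}$, not all zero, such that
\[
\sum_jb_j\,j^i=0\qquad(0\le i<m).
\]
This system is invariant under translation of $j$, so we may assume that $b_0\ne0$. For $y>0$, put
\[
\psi(y)=\sum_{j=0}^{J-1}\frac{b_j}{y+j}=\sum_{j=0}^{J-1}\frac{b_j\,(-j/y)^m}{y+j}.
\]
The second expression is obtained by expanding $1/(y+j)$ to order $m$ in $j$. It shows that $|\psi(y)|\le2^{-m-1}$ for $y\ge2J$. The first expression gives $|\psi(1/J)|\ge J-\sum_{j=1}^{J-1}1/j\ge1$. Hence there is a largest $y_0$ with $|\psi(y_0)|=s$. It lies in $[1/J,2J]$, and $|\psi|\le s$ on $[y_0,\infty)$.

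Write $\psi=F/\Pi$, where $\Pi(y)=\prod_{j<J}(y+j)$ and $F$ is a polynomial of degree less than $J$. On $[y_0,y_0+J^{-2}]$ we have $\Pi\le(1+1/J)^J\,\Pi(y_0)\le e\,\Pi(y_0)$, and so $|F|\le e|F(y_0)|$. Markov's inequality gives $|F'|\le2eJ^4|F(y_0)|$ there. On the shorter interval $[y_0,y_0+J^{-5}]$, it follows that $|F-F(y_0)|\le\frac12|F(y_0)|$. Therefore $\psi$ has constant sign on this interval and satisfies $s/6\le|\psi|\le s$.

The shorter interval has length $2/D$, so it contains two points $i/D$ and $(i+1)/D$, with $i$ a positive integer. We have
\[
\int_{i/D}^{(i+1)/D}\psi(y)\,dy=\log\prod_{j=0}^{J-1}\Big(\frac{i+1+jD}{i+jD}\Big)^{b_j},
\]
and all the integers in the product are at most $4JD$. We take for $\rho_s$ this product or its inverse, whichever exceeds $1$.
\end{proof}

\end{document}
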